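# Pseudo-Hermitian Interactions in Dirac Theory: A Sharp Criterion for a Positive Definite Metric

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the 1+1 dimensional Dirac Hamiltonian with the non-Hermitian interaction $iV(x)\sigma_2$, for which Mandal and Gupta treated the metric operator when $V$ is constant. For every bounded single-lobe $V$ we give a necessary and sufficient condition for a bounded, boundedly invertible, positive metric $\eta$ to exist. No parity, smoothness, smallness or decay is assumed. For decaying interactions the Coulomb rate $1/|x|$ is the exact borderline. Slower decay excludes a metric even when the spectrum is real, while Coulomb tails admit one despite having infinitely many bound states. Whenever a decaying interaction admits a metric, we construct one explicitly.

## 1. Introduction

Since the work of Bender and Boettcher [1], many non-Hermitian Hamiltonians have been found to have real spectra. Such a Hamiltonian defines a unitary theory on the original space of states if

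$$\eta H\eta^{-1}=H^\dagger \tag{1.1}$$

for a bounded positive operator $\eta$ with bounded inverse [2,3]. We call such an $\eta$ a *metric*. It exists exactly when $H$ is similar to a self-adjoint operator, which reality of the spectrum does not guarantee [4].

Mandal and Gupta [5] proposed two relativistic examples. The first, a Rashba interaction with imaginary coupling, belongs to a larger family with known metrics found by Ghosh [6]. The second is, in units $\hbar=c=1$,

$$H=D+m\sigma_3,\qquad D=\sigma_1p+iV(x)\sigma_2,\qquad m>0, \tag{1.2}$$

with $V$ real and domain $H^1(\mathbb R;\mathbb C^2)$. They treated its metric for constant $V$ and left variable $V$ open.

Much is known about the spectrum. The operator $D$ is the focusing Zakharov–Shabat operator, and $D^2$ contains Wadati's potential $-V^2+iV'$ [7]. Call $V$ *single-lobe* if it is nonnegative, nondecreasing for $x<0$ and nonincreasing for $x>0$. For integrable single-lobe $V$, Klaus and Shaw [8] proved that the eigenvalues of $D$ are imaginary and simple, and counted them by the area of $V$. Nonzero backgrounds and long-range tails are studied in [9,10].

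Similarity to a self-adjoint operator is understood for short-range perturbations that are small [11] or free of spectral singularities [12,13]. Those results do not cover long-range tails or infinitely many eigenvalues accumulating at a threshold.

Here we settle the metric problem for all bounded single-lobe $V$. The answer needs two definitions.

A *profile* is a locally absolutely continuous real function $\Phi$ on $\mathbb R\setminus\{0\}$, taken modulo $2\pi$ on each half-line, whose derivative $W$ is single-lobe with $W\le M/|x|$. Profiles converge if $e^{i\Phi}$ converges locally uniformly. Their derivatives then converge at continuity points of the limit. For fixed $M$ the profiles form a compact set, by Helly's theorem. If $|x|V$ is bounded, the *scaling limits* of $V$ are the limit points of the profiles $\int_0^{\ell x}V$ as $\ell\to\infty$.

A profile is *resonant* if it meets the following three conditions.

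- On each half-line, $W$ is a step function whose jumps can accumulate only at $0$ or infinity.
- Every step of height $h>0$ and length $d$ satisfies $d\sqrt{1+h^2}\in\pi\mathbb Z$.
- $\cos(\Phi(x)-\Phi(x'))\to0$ as $x\downarrow0$ and $x'\uparrow0$ through end points of steps. If a step touches the origin, we take $x=0+$ or $x'=0-$.

The simplest resonant profile has $W=0$ and a jump of $\pi/2$ at the origin.

**Theorem.** *Let $V$ be bounded and single-lobe, and put $\kappa_*=\sup\{|\mathrm{Im}\,k|:k\in\sigma(D)\}\le\sup V$. The spectrum of $H$ is real if and only if $\kappa_*\le m$. A metric exists if and only if $\kappa_*<m$ and one of the following holds:*

*(I) $|x|V(x)$ is bounded and no scaling limit of $V$ is resonant;*

*(II) $\inf V>0$.*

*In case (I) a metric is given by Eq. (5.1).*

For integrable $V$ this is the criterion one would expect from combining [8] with short-range theory. To our knowledge the full classification is new, including the Coulomb borderline and the metrics for long-range interactions.

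Section 2 treats the spectrum and the condition $\kappa_*<m$. Sections 3 and 4 prove that (I) or (II) is necessary, and Section 5 proves sufficiency. Section 6 reduces (I) to elementary tests, and Section 7 concludes.

## 2. Dirac equation with single-lobe interaction

Below, $c$ and $C$ denote positive constants. We have $\sigma_3D\sigma_3=-D$ and $\sigma_2D\sigma_2=-D^\dagger$, and

$$H^2-m^2=D^2=L\oplus L^\dagger,\qquad L=(p+V)(p-V)=p^2-V^2+iV'. \tag{2.1}$$

Here $V'$ is a finite measure, and $L^\dagger$ is the complex conjugate of $L$. The upper component of $u=(D-k)^{-1}(f,0)^T$ is

$$u_1=k(L-k^2)^{-1}f. \tag{2.2}$$

Write $k=\xi+i\tau$ with $\tau\ge0$. The equation $(D-k)u=F$ reads

$$u'=i(k\sigma_1+V\sigma_3)u+i\sigma_1F. \tag{2.3}$$

Its transfer matrix $U(x,y;k)$ from $y$ to $x$ has determinant one and is unitary for real $k$.

Put $e_\pm=(1,\pm1)^T/\sqrt2$, $u=Ae_++Be_-$ and $s_j=u^\dagger\sigma_ju$, so that $s_1=|A|^2-|B|^2$. Where $F=0$,

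$$
\begin{aligned}
(|A|^2)'&=-2\tau|A|^2+Vs_2, & s_2'&=2\xi s_3-2Vs_1,\\
(|B|^2)'&=2\tau|B|^2-Vs_2, & s_3'&=-2\xi s_2 .
\end{aligned}\tag{2.4}
$$

In particular

$$|(\ln|u|)'|\le\tau. \tag{2.5}$$

We need the identity of Klaus and Shaw [8] without smoothness or integrability assumptions. Let $\tau>0$ and $F=0$, and let $u$ be square integrable at $+\infty$. Take $V$ right-continuous on $x>0$, and let $(0,b)$ be the part of that half-line where $V>0$. Then

$$B(x)=-i\int_x^\infty e^{ik(y-x)}V(y)A(y)\,dy .$$

Hence $B=s_2=s_3=0$ beyond $b$. For $x<b$ we have $|B(x)|^2\le V(x)^2(2\tau)^{-1}\int_x^b|A|^2$, so $|B|^2/V\to0$ as $x\uparrow b$. Dividing the equation for $|B|^2$ by $V$ and integrating by parts gives, for $0<x<b$,

$$\int_x^\infty s_2=\frac{|B(x)|^2}{V(x)}+\int_{(x,b)}|B|^2\Big(\frac{2\tau\,dy}{V}+d\frac1V\Big),\qquad s_3(x)=2\xi\int_x^\infty s_2 . \tag{2.6}$$

Every term on the right of the first equation is nonnegative. The substitution $u(x)\to\sigma_2u(-x)$ gives the mirror identities on $x<0$, with $A$ in place of $B$ and $-s_3$ in place of $s_3$.

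For an eigenfunction with $\tau>0$ and $V\not\equiv0$, it follows that

$$\langle u,\sigma_2u\rangle>0,\qquad \xi\,\langle u,\sigma_2u\rangle=0. \tag{2.7}$$

The inequality is strict because neither $A$ nor $B$ can vanish on an interval where $V>0$. Therefore $\xi=0$.

For $k$ off the two axes, the limiting matrices in (2.3) have eigenvalues $\pm i\sqrt{k^2+V(\pm\infty)^2}$ with nonzero real parts. The system then has an exponential dichotomy on each half-line, with one decaying solution, so $D-k$ is Fredholm of index zero [14]. Thus $\sigma(D)\subset\mathbb R\cup i[-\kappa_*,\kappa_*]$. By (2.1), $\sigma(L)$ is always real, and $\sigma(H)$ is real exactly when $\kappa_*\le m$.

We shall use the criterion of Naboko, Malamud and van Casteren [15]. A closed densely defined operator $T$ with real spectrum is similar to a self-adjoint operator if and only if

$$\sup_{\varepsilon>0}\ \varepsilon\int\|(T-\lambda-i\varepsilon)^{-1}f\|^2d\lambda\le C\|f\|^2$$

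for all $f$, and the same holds for $T^\dagger$. By complex conjugation, $L$ therefore has a metric if and only if

$$|\varepsilon|\int_{\mathbb R}\|(L-\lambda-i\varepsilon)^{-1}f\|^2d\lambda\le C\|f\|^2\qquad(\varepsilon\ne0). \tag{2.8}$$

Suppose $H$ has a metric. Then so does $H^2$, which gives (2.8), and also $\kappa_*\le m$. The upper left block of $(H-i\varepsilon)^{-1}$ is $(m+i\varepsilon)(L+m^2+\varepsilon^2)^{-1}$. If $\kappa_*=m$, its norm is at least $m/\varepsilon^2$, which contradicts the bound $C/\varepsilon$. Hence $\kappa_*<m$.

Conversely, let $\Theta$ be a metric for $L$ and let $\kappa_*<m$. With respect to $\eta_0=\Theta\oplus\Theta^{-1}$, the operator $H^2$ is self-adjoint and at least $m^2-\kappa_*^2$. Let $\omega$ be its positive square root. On the domain of $H$,

$$S:=\omega^{-1}H=\frac1\pi\int_0^\infty\big[(H-it)^{-1}+(H+it)^{-1}\big]dt .$$

For $V=0$ this is the sign of the free Hamiltonian. The interaction changes the integrand by $O((1+t)^{-2})$ in norm, so $S$ is bounded. Moreover $S^2=1$, $S$ commutes with $\omega^{-1}$, and $H^{-1}=S\omega^{-1}$. Both factors are self-adjoint with respect to $\eta_0+S^\dagger\eta_0S$, which is therefore a metric for $H$.

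Thus **$H$ has a metric if and only if $\kappa_*<m$ and (2.8) holds.**

## 3. Dirac equation with slowly decaying interaction

Assume that $H$ has a metric and $\inf V=0$. Parity maps $H$ to the adjoint of the Hamiltonian with potential $V(-x)$, so we may suppose $V(-\infty)=0$. For compactly supported spinors define

$$(\mathcal FF)(k)=\frac1{\sqrt{2\pi}}\int U(0,y;k)\,\sigma_1F(y)\,dy . \tag{3.1}$$

We show that a metric forces a Bessel inequality for $\mathcal F$, and that slow decay violates it.

Fix $F=(f,0)^T$ and $0<k_1<k_2$. Choose $X$ with $\operatorname{supp}f\subset[-X,X]$ and $V(-X)\le k_1/4$. Let $k^2=\lambda+i\varepsilon$ with $k_1^2\le\lambda\le k_2^2$, and take $\varepsilon=2\xi\tau>0$ so small that $\tau\le k_1/4$. Put $u=(D-k)^{-1}F$.

By (2.5), the integral of $|u|^2$ over $\pm x>X$ is at least $|u(\pm X)|^2/2\tau$. On $x>X$, Eq. (2.6) gives $s_3\ge0$. On $x<-X$, integrating the equation for $s_2'$ gives

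$$\Big|\int_{-\infty}^{-X}s_3\Big|\le\frac{\tau+V(-X)}{\xi}\int_{-\infty}^{-X}|u|^2\le\frac12\int_{-\infty}^{-X}|u|^2 .$$

Since $2|u_1|^2=|u|^2+s_3$, Eq. (2.2) yields

$$\varepsilon\|(L-k^2)^{-1}f\|^2\ge\frac{\xi}{4|k|^2}\big(|u(X)|^2+|u(-X)|^2\big).$$

Variation of constants gives

$$U(0,X)u(X)-U(0,-X)u(-X)=i\sqrt{2\pi}\,\mathcal FF(k).$$

As $\varepsilon\downarrow0$ the two transfer matrices become unitary. Fatou's lemma in (2.8), with $d\lambda=2k\,dk$, bounds $\int_{k_1}^{k_2}|\mathcal FF|^2dk$ independently of $k_1$ and $k_2$. Hence

$$\int_0^\infty|\mathcal FF(k)|^2dk\le C\|f\|^2. \tag{3.2}$$

Now take $x_0$ with $h\ell\ge1$, where $h=V(x_0)$ and $\ell=|x_0|$. On the interval $I$ between $0$ and $x_0$, the function $V$ is monotone and at least $h$. Put

$$\Phi(x)=\int_0^xV,\qquad J=e^{-2i\Phi\sigma_3}\sigma_1,\qquad K(x)=\int_0^xJ .$$

Integrating $e^{\pm2i\Phi}dx=(\pm2iV)^{-1}d\,e^{\pm2i\Phi}$ by parts shows that $\|K\|\le1/h$ on $I$.

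For real $k$ the unitary matrix $Y=e^{-i\Phi\sigma_3}U(x,0;k)$ solves $Y'=ikJY$. A further integration by parts gives

$$Y(x)-1=ikK(x)Y(x)+k^2\int_0^xKJY .$$

For $0<k\le\frac14\sqrt{h/\ell}$ we therefore have $\|Y-1\|\le k/h+k^2\ell/h\le\frac12$ on $I$.

Choose $f=e^{-i\Phi}$ on $I$ and zero elsewhere. For these $k$,

$$\sqrt{2\pi}\,|\mathcal FF(k)|=\Big|\int_IY^\dagger(0,1)^Tdy\Big|\ge\frac\ell2 .$$

Eq. (3.2) now gives $\ell^2\sqrt{h/\ell}\le C\ell$, so $h\ell$ is bounded.

Thus **if $\inf V=0$, a metric can exist only when $|x|V(x)$ is bounded.**

## 4. Dirac equation with Coulomb-bounded interaction

To pass to scaling limits, we consider (2.3) with $F=0$ for an arbitrary profile $\Phi$, with $W=\Phi'$ in place of $V$. We continue a solution $u$ through the origin by requiring $v=e^{-i\Phi\sigma_3}u$ to be continuous. This makes sense because

$$v'=ik\,e^{-2i\Phi\sigma_3}\sigma_1v \tag{4.1}$$

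has bounded coefficients. The quantities $|u|$ and $s_3$ and the determinant of two solutions are continuous at $0$. Eqs. (2.4)–(2.7) remain valid.

Let $\tau\ge0$ and $k\ne0$. For $x>0$ we seek a solution $\psi_+=e^{ikx}(\alpha e_++\beta e_-)$, which requires $\alpha'=iW\beta$ and $\beta'=-2ik\beta+iW\alpha$. Put

$$q(x)=-i\int_x^\infty e^{2ik(y-x)}W(y)\,dy .$$

Since $W$ is monotone, integration by parts gives $|q|\le W/|k|$. Differentiation shows that it suffices to solve

$$\beta(x)=q(x)+i\int_x^\infty\big[e^{2ik(y-x)}q(y)-q(x)\big]W(y)\beta(y)\,dy,\qquad \alpha=1-i\int_x^\infty W\beta .$$

The kernel is bounded by $2W(x)W(y)/|k|$. Iteration therefore converges and gives

$$|\beta|\le\frac{W}{|k|}e^{2N},\qquad|\alpha-1|\le Ne^{2N},\qquad N(x)=\frac1{|k|}\int_x^\infty W^2\le\frac{M^2}{|k|x}. \tag{4.2}$$

Define $\psi_-$ in the same way from $-\infty$. Combining (4.2) with (2.5), we obtain

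$$
\begin{gathered}
\psi_\pm(x)=e^{\pm ikx}\Big[e_\pm+O\Big(\frac1{1+|kx|}\Big)\Big]\qquad(\pm x>0),\\
|\psi_\pm(x)|\le e^{\mp\tau x}\quad(x\in\mathbb R),\qquad|\psi_\pm(0)|\ge c ,
\end{gathered}\tag{4.3}
$$

with constants depending only on $M$.

Let $a_\Phi(k)=\det(\psi_-,\psi_+)$, which is analytic for $\tau>0$. Dominated convergence in the iteration, together with (4.1) near the origin, shows that $\psi_\pm(x)$ and $a_\Phi(k)$ are jointly continuous in $(\Phi,k)$. Rescaling and the symmetry $u\to\sigma_1\bar u$ give

$$a_{\Phi(\ell\,\cdot)}(k)=a_\Phi(k/\ell),\qquad a_\Phi(-\bar k)=\overline{a_\Phi(k)}. \tag{4.4}$$

We next show that $a_\Phi(1)=0$ exactly for resonant profiles. Let $k=1+i\tau$ in (2.6) and let $\tau\downarrow0$. By Fatou's lemma, $\psi_+(\cdot,1)$ satisfies

$$\tfrac12s_3(x)\ge\frac{|B(x)|^2}{W(x)}+\int_{(x,b)}|B|^2\,d\frac1W\qquad(0<x<b). \tag{4.5}$$

So $s_3(0)\ge0$ for $\psi_+$, and likewise $s_3(0)\le0$ for $\psi_-$.

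Suppose $a_\Phi(1)=0$. The two solutions are then proportional, so $s_3(0)=0$. By (4.5), $B$ vanishes on the support of $dW$ in $(0,b)$, and at $0+$ if $W(0+)<\infty$. It also vanishes at $b$ if $b$ is finite.

Near a zero $x_0$ we have $B(x)=i\int_{x_0}^xe^{i(y-x)}WA\,dy$ with $|A(x_0)|=1$. Since $W>0$ on $(0,b)$, these zeros are isolated, and $W$ is a step function. On a step of height $h>0$, the function $B\not\equiv0$ solves $B''=-(1+h^2)B$ and vanishes at both ends. Hence $d\sqrt{1+h^2}\in\pi\mathbb Z$. The same argument applies on $x<0$.

Conversely, assume these step conditions. A solution with $B=0$ at one end point on the right has $B=0$ at all of them. Its determinant with $\psi_+$ vanishes, as one sees at the last end point or along end points tending to infinity. So $\psi_+$ is parallel to $e_+$ at the end points on the right, and similarly $\psi_-$ is parallel to $e_-$ on the left. Both are unit vectors, and continuity of $v$ gives

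$$|a_\Phi(1)|=\lim\big|\det\big(e^{-i\Phi(x')\sigma_3}e_-,\,e^{-i\Phi(x)\sigma_3}e_+\big)\big|=\lim|\cos(\Phi(x)-\Phi(x'))|,$$

with limits taken through end points. This proves the claim in both directions.

Now return to the bounded potential $V$, with $\Phi=\int_0^xV$ and $a=a_\Phi$. Each $\Phi(\ell\,\cdot)$ is continuous at the origin and so is not resonant. By (4.4), $a$ has no zeros on $\mathbb R\setminus\{0\}$. Since $V\in L^2$, Eq. (4.2) gives $a(k)\to1$ as $|k|\to\infty$. By (4.4) and compactness, the limit points of $a(k)$ as $k\downarrow0$ are the values at $k=1$ for the scaling limits. Therefore

$$\inf_{k\in\mathbb R\setminus\{0\}}|a(k)|>0\iff\text{no scaling limit of }V\text{ is resonant.} \tag{4.6}$$

For $\tau>0$ and $a(k)\ne0$, let $P(k)$ be the projection onto $\psi_+(0)$ along $\psi_-(0)$. The kernel of $(D-k)^{-1}$ is

$$G(x,y)=iU(x,0)\big[P(k)-\mathbf 1_{x<y}\big]U(0,y)\sigma_1=\frac{i}{a(k)}\psi_\pm(x)\psi_\mp(y)^T\sigma_3\qquad(x\gtrless y). \tag{4.7}$$

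By (4.3), $\|P\|\le1/|a|$ and $\|G(x,y)\|\le e^{-\tau|x-y|}/|a|$.

The restriction of this kernel to $x>0>y$ has rank one. For fixed $\xi>0$ and $\tau\downarrow0$, Eqs. (2.2) and (4.3) give

$$\|(L-k^2)^{-1}\|\ge\frac{1+o(1)}{4\tau\xi\,|a(\xi)|}.$$

A metric bounds the left side by $C/(2\xi\tau)$, so $|a(\xi)|\ge1/(2C)$.

Thus **a metric excludes resonant scaling limits.** This completes the proof of necessity.

## 5. Construction of positive definite $\eta$

Throughout this section $\kappa_*<m$.

### Case I: Decaying interaction

Assume (I). By (2.7) and (4.7), the nonreal spectrum of $D$ consists of eigenvalues $\pm i\kappa_n$ with $a(i\kappa_n)=0$. There may be infinitely many, accumulating at $0$. Let $D\psi_n=i\kappa_n\psi_n$ with $\|\psi_n\|=1$, and put

$$w_n=\sigma_2\psi_n,\qquad E_n=\sqrt{m^2-\kappa_n^2},\qquad u_n^\pm=\frac{m\sigma_3-i\kappa_n\pm E_n}{2m}\,w_n .$$

Since $D^\dagger w_n=-i\kappa_nw_n$, we have $H^\dagger u_n^\pm=\pm E_nu_n^\pm$. The spectral method [3,5] suggests

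$$\boxed{\ \eta=\mathcal F^\dagger\mathcal F+\sum_{n,\pm}|u_n^\pm\rangle\langle u_n^\pm|\ } \tag{5.1}$$

with $\mathcal F$ from (3.1). The first term has the distribution kernel $(2\pi)^{-1}\int_{\mathbb R}\sigma_1U(x,y;k)\sigma_1\,dk$. We must prove that $\eta$ is bounded, is bounded below, and satisfies (1.1).

*Uniform control of the bound states.* At an eigenvalue $\psi_+$ and $\psi_-$ are proportional, so (4.3) and (2.5) give

$$|\psi_n(x)|\le C\sqrt{\kappa_n}\,e^{-\kappa_n|x|}. \tag{5.2}$$

Every sequence $\ell_j\to\infty$ has a subsequence along which $a(k/\ell_j)$ converges to the function $a_\infty$ of a scaling limit. The convergence is locally uniform on $\{\tau\ge0,\ k\ne0\}$. By (4.6), $|a_\infty|\ge c$ on the real axis, so $a_\infty$ has finitely many zeros in each closed half-annulus. This has three consequences.

(a) The number of $\kappa_n$ in $[t,2t]$ is bounded uniformly in $t>0$, by Hurwitz's theorem.

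(b) There are radii $r_j\to0$ such that $|a|\ge c$ on the upper semicircles $|k|=r_j$. To see this, take $r_j=r/\ell_j$, where $a_\infty$ has no zero of modulus $r$.

(c) We have $\inf_n\langle w_n,\psi_n\rangle>0$. Each term is positive by (2.7). If a subsequence tended to zero, we could take $\ell_j=1/\kappa_{n_j}$ and obtain a scaling limit with $a_\infty(i)=0$. This limit has $W\not\equiv0$, since otherwise $a_\infty$ would be constant. By (5.2) and dominated convergence, the rescaled eigenfunctions, with suitable phases, converge in $L^2$ to its eigenfunction. That eigenfunction would violate (2.7).

*Boundedness.* For real $k$, the matrix $\Psi(y)$ with columns $\psi_+(y,k)$ and $\sigma_3\psi_+(y,-k)$ is a unitary fundamental matrix of (2.3). For $y>0$, Eq. (4.3) gives

$$U(0,y;k)=\Psi(0)\Psi(y)^\dagger=T(k)\Big[e^{-iky\sigma_1}+O\Big(\frac1{1+|ky|}\Big)\Big]$$

with $T(k)$ unitary. A formula of the same kind holds for $y<0$. The main term defines a bounded operator by Plancherel's theorem. The error does so by Hilbert's inequality, after the substitution $y\to1/y$. So $\mathcal F$ is bounded on $L^2$.

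The functions $\sqrt{\kappa_n}e^{-\kappa_n|x|}$ have Gram matrix $2\sqrt{\kappa_n\kappa_j}/(\kappa_n+\kappa_j)$, whose row sums are bounded by (a). Schur's test and (5.2) give

$$\sum_n\Big(\int|\psi_n|\,|f|\Big)^2\le C\|f\|^2. \tag{5.3}$$

Hence $\eta$ is bounded.

*Lower bound.* Let $f,g$ be smooth compactly supported spinors. Apply the residue theorem to $r(k)=\langle g,(D-k)^{-1}f\rangle$ on the upper and lower halves of the annulus $r_j<|k|<\Lambda$. In the lower half-plane we use $(D-k)^{-1}=-\sigma_3(D+k)^{-1}\sigma_3$, which gives the first form of (4.7) with $P(k)=\sigma_3P(-k)\sigma_3$.

By (b) and (4.7), the inner circle contributes $O(r_j)$. On the outer circle,

$$kr(k)=-\langle g,f\rangle+\langle g,(D-k)^{-1}Df\rangle .$$

The last term is bounded by (4.7), and it tends to zero along every nonreal ray.

Since $\langle w_n,\psi_n\rangle\ne0$, the eigenvalues are algebraically simple. The spectral projections at $i\kappa_n$ and $-i\kappa_n$ are $\Pi_n=|\psi_n\rangle\langle w_n|/\langle w_n,\psi_n\rangle$ and $\sigma_3\Pi_n\sigma_3$. Letting $j,\Lambda\to\infty$, we obtain

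$$\langle g,f\rangle=\int_{\mathbb R}(\mathcal F\sigma_1g)^\dagger\big[P(k+i0)-P(k-i0)\big]\mathcal Ff\,dk+\sum_n\langle g,(\Pi_n+\sigma_3\Pi_n\sigma_3)f\rangle. \tag{5.4}$$

The matrix in brackets is bounded, by (4.6). Also

$$w_n=\frac m{E_n}(u_n^+-u_n^-),\qquad\sigma_3w_n=u_n^++u_n^-+\frac{i\kappa_n}m w_n,\qquad E_n\ge\sqrt{m^2-\kappa_*^2}>0 .$$

The Schwarz inequality in (5.4), with (c) and (5.3), now gives $|\langle g,f\rangle|\le C\|g\|\langle f,\eta f\rangle^{1/2}$. Hence $\eta\ge C^{-2}$.

*Intertwining.* Integration by parts gives $\mathcal FDf=k\mathcal Ff$. Since $\sigma_3U(x,y;k)\sigma_3=U(x,y;-k)$, it follows that

$$(\mathcal FHf)(k)=k(\mathcal Ff)(k)-m\sigma_3(\mathcal Ff)(-k).$$

This extends by density to $f\in H^1$. The right side is a self-adjoint operator applied to $\mathcal Ff$. Together with $H^\dagger u_n^\pm=\pm E_nu_n^\pm$, this makes $H$ symmetric in the scalar product $\langle\cdot,\eta\,\cdot\rangle$. Its spectrum is real, so it is self-adjoint in that product.

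Thus **(5.1) is a metric for $H$.**

### Case II: Interaction with positive background

Let $V_0=\inf V>0$. By Section 2 it suffices to prove (2.8). Write $z=k^2=\lambda+i\varepsilon$. We treat $\lambda\ge-\delta$ and $\lambda\le-\delta$ separately, for a small $\delta>0$ chosen below.

*The range $\lambda\ge-\delta$.* Here we use Kato's smoothness method [11]. For $s=0,1$ let $L_s=p^2-V^2+isV'$, with resolvent $R_s(z)$ and Green function $G_s$. Then $L_0$ is self-adjoint and $L_1=L$.

For $\lambda\ge-V_0^2/2$ put $\Omega=\sqrt{z+V^2}$ with $\mathrm{Im}\,\Omega\ge0$, extended continuously to each side of the real axis. If $L_s\phi=z\phi$, then $\phi$ and $\chi=(p-sV)\phi$ are continuous. The amplitudes $y_\pm=\frac12[\phi\pm(\chi+sV\phi)/\Omega]$ obey

$$dy_\pm=\pm i\Omega y_\pm dx\pm\tfrac12\big[\chi\,d(1/\Omega)+s\phi\,d(V/\Omega)\big].$$

The bracket is $O((1+|z|)^{-1/2})\,|y|\,|dV|$, and $|dV|$ has finite mass. Volterra iteration from $\pm\infty$ therefore gives solutions $\phi_\pm$, continuous in $z$ up to each side of the axis. Their amplitudes equal $e^{\pm i\int_0^x\Omega}$ times uniformly bounded vectors. These vectors tend to $(1,0)$ and $(0,1)$ respectively as $x\to\pm\infty$, and also as $|z|\to\infty$.

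It follows that $|G_s|\le C/|\mathcal W_s|$, where $\mathcal W_s$ is the Wronskian of $\phi_\pm$, and that $|\mathcal W_s|\to\infty$ as $|z|\to\infty$. The Wronskian is nonzero in each of the following situations.

- For nonreal $z$, because the spectrum of $L_s$ is real.
- For $s=0$ and real $z$, because the conserved currents $\mathrm{Im}\,\bar\phi_\pm\phi_\pm'$ are nonzero and have opposite signs.
- For $s=1$ and $z>0$, by (2.6) applied to $(\phi_\pm,\chi_\pm/k)^T$. In the limit $\tau\downarrow0$ it gives $s_3(0)/2\xi\ge|B(0)|^2/\sup V$ for $\phi_+$, and $-s_3(0)/2\xi\ge|A(0)|^2/\sup V$ for $\phi_-$. Proportionality would force $A(0)=B(0)=0$.
- For $s=1$ and $z=0$, because $|\chi|$ is constant and one of $y_\pm$ equals $-\chi/2V$. Thus $\chi\equiv0$ for exactly one of $\phi_\pm$.

By continuity there is $\delta\in(0,1)$ such that $|G_s(x,y;z)|\le C$ for all $x,y$, all $\lambda\ge-2\delta$ and all $\varepsilon\ne0$.

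The spectral theorem gives

$$G_0(x,x;z)=\int\frac{d\mu_x(t)}{t-z},\qquad(R_0f)(x)=\int\frac{f_x(t)\,d\mu_x(t)}{t-z},\qquad\int|f_x|^2d\mu_x\le\|f\|^2 .$$

By the bound on $G_0$, the measure $\mu_x$ has bounded density on $(-2\delta,\infty)$. Since $L_0$ is bounded below, $\mu_x$ also has bounded mass on the rest of the line. Both bounds are uniform in $x$. The $L^2$ bound for Cauchy integrals then gives

$$\sup_{x}\int_{-\delta}^\infty|(R_0f)(x)|^2d\lambda\le C\|f\|^2 . \tag{5.5}$$

Now use the resolvent identities

$$R_1f-R_0f=-i\int G_1(\cdot,y)(R_0f)(y)\,dV(y)=-i\int G_0(\cdot,y)(R_1f)(y)\,dV(y).$$

The first gives $\int|R_1f|\,|dV|\le C\int|R_0f|\,|dV|$. Since $\|G_0(\cdot,y)\|^2=\mathrm{Im}\,G_0(y,y)/\varepsilon\le C/|\varepsilon|$, the second gives

$$\|R_1f\|\le\|R_0f\|+C|\varepsilon|^{-1/2}\int|R_0f|\,|dV| .$$

Self-adjointness of $L_0$ and (5.5) now prove (2.8) on the range $\lambda\ge-\delta$.

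*The range $\lambda\le-\delta$.* Here we show that the form $\langle u,\sigma_2u\rangle$ is positive on approximate eigenvectors. This is the idea behind spectrum of definite type [16].

Let $\Lambda=1+\sup V^2$ and take $-\Lambda-1\le\lambda\le-\delta/2$ and $0<|\varepsilon|\le2$. Then $\tau$ and $|k|$ are bounded above and away from zero. Put $F=(f,0)^T$ and $u=(D-k)^{-1}F$. Let $\rho=B$ on $x>0$ and $\rho=A$ on $x<0$.

We repeat the derivation of (2.6), keeping the source term. Since $1/V$ is bounded,

$$\langle u,\sigma_2u\rangle\ge c\|\rho\|^2-C\|\rho\|\|f\| .$$

Next we integrate $s_1'=-2\tau|u|^2+2Vs_2+O(|u||f|)$ and use $|s_2|\le2|\rho||u|$. This gives $\|u\|\le C(\|\rho\|+\|f\|)$. Finally, integrating $s_3'=-2\xi s_2-2\,\mathrm{Re}\,u^\dagger\sigma_2F$ gives $\xi\langle u,\sigma_2u\rangle=-\mathrm{Re}\langle\sigma_2F,u\rangle$.

These three relations, with (2.2) and $\varepsilon=2\xi\tau$, imply

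$$|\varepsilon|\,\|R_1f\|^2\le Q(z):=C_1\|f\|^2-C_2\,\mathrm{sgn}(\varepsilon)\,\mathrm{Re}\langle\sigma_2F,(D-k)^{-1}F\rangle .$$

The function $Q$ is nonnegative and harmonic on each side of the real axis.

For $0<\varepsilon\le1$, apply Poisson's formula at the centre of the rectangle $(-\Lambda-1,-\delta/2)\times(\varepsilon,\varepsilon+1)$. The centre stays away from the spectrum, so $Q\le C\|f\|^2$ there. The Poisson kernel is bounded below on the part $[-\Lambda,-\delta]$ of the lower side. Hence

$$\int_{-\Lambda}^{-\delta}Q(\lambda+i\varepsilon)\,d\lambda\le C\|f\|^2 .$$

The same argument covers $-1\le\varepsilon<0$.

On the rest of the half-plane $\lambda\le-\delta$ we have $\|R_1(z)\|\le C/|z|$. For bounded $z$ this follows from compactness. For large $z$ it follows from (2.2) and $\|(D-k)^{-1}\|\le(\tau-\sup V)^{-1}$. Since $|\varepsilon|\int|z|^{-2}d\lambda=\pi$, Eq. (2.8) follows.

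Thus **$H$ has a metric in case (II) as well,** and the Theorem is proved. ∎

## 6. Examples

**Integrable interactions.** If $V$ is integrable and single-lobe, then $|x|V\to0$. The only scaling limit has $W=0$ and jump $\int V$. A metric therefore exists if and only if

$$\kappa_*<m\quad\text{and}\quad\int V\,dx\notin\frac\pi2+\pi\mathbb Z. \tag{6.1}$$

For $V=\gamma\,\mathrm{sech}\,x$ one has $\kappa_*=\max(\gamma-\frac12,0)$ [17]. The condition becomes $\gamma<m+\frac12$ and $\gamma\notin\frac12+\mathbb Z$.

**Convex tails.** Let $|x|V$ be bounded and let $V$ be convex near $\pm\infty$. Then (I) is equivalent to

$$\liminf_{\ell\to\infty}\Big[\,\Big|\cos\int_{-\ell}^{\ell}V\Big|+\ell V(\ell)+\ell V(-\ell)\Big]>0. \tag{6.2}$$

Indeed, every scaling limit has $W$ convex on each half-line, hence continuous. A resonant limit must then have $W=0$, and the bracket tends to zero along the corresponding sequence.

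Conversely, let the bracket tend to zero along $\ell_j$. Choose $t_j\to\infty$ so slowly that $t_j\ell_j[V(\ell_j)+V(-\ell_j)]\to0$. Any scaling limit along $t_j\ell_j$ then has $W=0$ and a jump with vanishing cosine, so it is resonant.

**Power laws.** Let $V=\gamma(1+x^2)^{-\nu/2}$ with $0<\gamma<m$. The spectrum of $H$ is real for every $\nu\ge0$, but the existence of a metric depends on $\nu$:

| Exponent | Does a metric exist? |
|---|---|
| $\nu=0$ | Yes |
| $0<\nu<1$ | No, however small $\gamma$ is |
| $\nu=1$ | Yes |
| $\nu>1$ | Yes, unless $\int V\in\frac\pi2+\pi\mathbb Z$ |

For $\nu=1$ the sum in (5.1) is infinite. To see this, put $k=i\kappa$ and write $\psi_\pm=|\psi_\pm|e^{i\theta_\pm\sigma_3}e_\pm$, where $\theta_\pm'=V\pm\kappa\sin2\theta_\pm$ and $\theta_\pm(\pm\infty)=0$. Then $a(i\kappa)$ is a positive multiple of $\cos(\theta_-(0)-\theta_+(0))$. This angle is continuous in $\kappa$, and by (4.3) it equals $\int_{|x|<1/\kappa}V+O(1)$, which diverges as $\kappa\to0$.

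Decay slightly faster than the Coulomb rate can destroy the metric again. The interaction $V=\gamma/[(e+|x|)\ln(e+|x|)]$ has $|x|V\to0$ and infinite area, so it violates (6.2) for every $\gamma>0$.

## 7. Conclusion

We have determined exactly which bounded single-lobe interactions in the model of Ref. [5] admit a positive definite metric. The constant interaction treated there is the simplest instance of case (II). For decaying interactions a real spectrum with an open gap is not enough. The interaction must also be $O(1/|x|)$ and have no resonant scaling limit, and the metric is then given by (5.1).

Taking $m>\kappa_*$ in Section 2 gives a non-relativistic counterpart. For bounded single-lobe $V$, the operator $p^2-V^2+iV'$ is similar to a self-adjoint operator if and only if (I) or (II) holds.

In case (II) our argument proves existence but gives no closed formula. Interactions with several lobes are not covered, because the terms in (2.6) then lose their sign.
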